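\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title{The constant in the K\"uhn--Osthus partition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k(\ell)$ be the least connectivity which forces a partition $V(G)=S\cup T$ such that both parts induce $\ell$-connected graphs and each vertex of $S$ has at least $\ell$ neighbours in $T$. Zhou, Yan and Gao showed that $k(\ell)\le641\ell$ and asked for the best constant. We prove that $(3-o(1))\ell\le k(\ell)\le(19/4+o(1))\ell$, and that $k(\ell)\le11\ell$ for every $\ell$. For the corresponding minimum degree problem we find the optimal constant: the threshold is $(3+o(1))\ell$.
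\end{abstract}

\noindent\textbf{Keywords:} graph partition, vertex-connectivity, minimum degree, random sampling

\noindent\textbf{AMS subject classifications.} 05C40, 05C70, 05D40

\section{Introduction}
A graph of large minimum degree can be split into two parts which again have large minimum degree. This was shown by Thomassen \cite{T83}, and Stiebitz \cite{St} proved that minimum degree $2\ell+1$ gives two parts of minimum degree at least $\ell$. K\"uhn and Osthus \cite{KO} added a condition between the parts. Let $h(\ell)$ be the least integer such that every graph $G$ with $\delta(G)\ge h(\ell)$ has a partition into nonempty sets $S,T$ with $\delta(G[S])\ge\ell$, $\delta(G[T])\ge\ell$ and $d_T(v)\ge\ell$ for all $v\in S$. They proved that $h(\ell)=O(\ell^2)$, and Ma and Wu obtained a linear bound.

\begin{theorem}[\cite{MW}]
If $\ell$ is sufficiently large, then $h(\ell)\le50\ell$.
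\end{theorem}

The same questions arise for connectivity. Let $f(s,t)$ be the least connectivity which forces a partition into an $s$-connected and a $t$-connected part. Thomassen \cite{T83} and Hajnal \cite{Ha} proved that $f(s,t)$ is finite, and Thomassen conjectured that it equals $s+t+1$. Liu and Xu \cite{LX} proved a bound which gives $f(\ell,\ell)\le19\ell/3$. Inserting Krone's minimum degree condition for highly connected subgraphs \cite{Kr} into the standard argument lowers this to $6\ell$.

Call a partition $V(G)=S\cup T$ \textbf{$\ell$-good} if $G[S]$ and $G[T]$ are $\ell$-connected and $d_T(v)\ge\ell$ for all $v\in S$. Let $k(\ell)$ be the least $k$ such that every $k$-connected graph has an $\ell$-good partition. K\"uhn and Osthus \cite{KO} showed that $k(\ell)\le2^{16}\ell^2$. The best bound known to us is due to Zhou, Yan and Gao.

\begin{theorem}[\cite{ZYG}]\label{thm:ZYG}
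For every positive integer $\ell$, we have $k(\ell)\le641\ell$.
\end{theorem}

They noted that complete graphs give $k(\ell)\ge2\ell+1$, and raised the following problem.

\begin{problem}[\cite{ZYG}]
How far can the constant in Theorem \ref{thm:ZYG} be lowered?
\end{problem}

Our main theorem lowers it to $19/4$ asymptotically.

\begin{theorem}\label{thm:main}
As $\ell\to\infty$, we have $k(\ell)\le(19/4+o(1))\ell$.
\end{theorem}

A shorter argument covers all values of $\ell$.

\begin{theorem}\label{thm:all}
For every positive integer $\ell$, we have $k(\ell)\le11\ell$.
\end{theorem}

Stiebitz's theorem and Thomassen's conjecture suggest that the true constant might be $2$. This is false, even if we ask only for the degree conditions.

\begin{theorem}\label{thm:lower}
For every $c<3$ and all sufficiently large $\ell$, there is a graph $G$ with $\kappa(G)\ge c\ell$ in which no nonempty set $S$ satisfies both $\delta(G[S])\ge\ell$ and $d_{V(G)\sm S}(v)\ge\ell$ for all $v\in V(G)$. Hence $k(\ell)$ and $h(\ell)$ are at least $(3-o(1))\ell$.
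\end{theorem}

For minimum degree we prove a matching upper bound.

\begin{theorem}\label{thm:degree}
As $\ell\to\infty$, we have $h(\ell)=(3+o(1))\ell$.
\end{theorem}

By Theorem \ref{thm:all}, the number $641$ can be replaced by $11$ in the corollaries of \cite{ZYG} on partitions into several parts and on non-separating subdivisions. Since $f(\ell,\ell)\le k(\ell)$, Theorem \ref{thm:main} also improves the above bounds for Thomassen's problem.

\begin{corollary}
As $\ell\to\infty$, we have $f(\ell,\ell)\le(19/4+o(1))\ell$.
\end{corollary}

Section 2 collects notation and tools. Theorems \ref{thm:main} and \ref{thm:all} are proved in Sections 3 and 4, and Theorems \ref{thm:lower} and \ref{thm:degree} in Section 5. Section 6 describes what remains open.

\section{Preliminaries}
Graphs are finite and, unless stated otherwise, simple. Let $G$ have vertex set $V$, and let $A,B\subseteq V$ be disjoint. We write $d_A(v)$ for the number of neighbours of $v$ in $A$, $e(A)$ for the number of edges of $G[A]$, and $e(A,B)$ for the number of edges between $A$ and $B$. The \textbf{neighbours} of $A$ are the vertices outside $A$ adjacent to a vertex of $A$. They form the set $N(A)$, and $N[A]=A\cup N(A)$. The \textbf{volume} of $A$ is $\vol(A)=\sum_{v\in A}d_G(v)$. A set is \textbf{$r$-connected} if it induces an $r$-connected graph. A \textbf{cut} is a set of vertices whose deletion disconnects $G$.

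We use Menger's theorem and the following four results. The third is the weighted Gy\H ori--Lov\'asz theorem of Chen et al., in the form stated in \cite{CCI}.

\begin{theorem}[Bernshteyn and Kostochka \cite{BK}]\label{thm:BK}
Let $m\ge2$ be an integer. Every graph with $n\ge5m/2$ vertices and more than $\frac{19}{12}m(n-m)$ edges has an $(m+1)$-connected subgraph.
\end{theorem}

\begin{theorem}[Stiebitz \cite{St}]\label{thm:St}
If $\delta(G)\ge2d+1$ for a positive integer $d$, then $V$ splits into two nonempty sets, each inducing minimum degree at least $d$.
\end{theorem}

\begin{theorem}[\cite{Chen}]\label{thm:GL}
Let $G$ be $q$-connected, with positive integer vertex weights at most $M$. Let $v_1,\dots,v_q$ be distinct vertices. Let $n_1,\dots,n_q$ be integers summing to the total weight, with $n_i$ at least the weight of $v_i$. Then $V$ has a partition into connected sets $V_i\ni v_i$ such that $V_i$ has weight less than $n_i+M$.
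\end{theorem}

\begin{lemma}[Hoeffding \cite{Ho}]\label{lem:Ho}
If $X$ is a sum of independent random variables $X_i\in[0,b_i]$ and $a>0$, then $\Prob(X\le\Ex X-a)$ and $\Prob(X\ge\Ex X+a)$ are at most $\exp(-2a^2/\sum b_i^2)$.
\end{lemma}

We also need four elementary lemmas.

\begin{lemma}\label{lem:easy}\leavevmode
\begin{enumerate}
\item If $J$ is $r$-connected and $J\cup L$ is not, then some nonempty $C\subseteq L\sm J$ has fewer than $r$ neighbours in $J\cup L$. In particular, adding a vertex with at least $r$ neighbours in $J$ preserves $r$-connectivity.
\item If $G$ is $k$-connected and has no $\ell$-good partition, then every $\ell$-connected set has more than $k-\ell$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), delete fewer than $r$ vertices so as to disconnect $G[J\cup L]$. What remains of $J$ lies in one component; let $C$ be another. For (ii), an $\ell$-connected set $S$ with $|S|\le k-\ell$ gives the $\ell$-good partition $S\cup(V\sm S)$.
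\end{proof}

The next lemma adapts the extension argument of Thomassen \cite{T83} and Hajnal \cite{Ha}.

\begin{lemma}\label{lem:merge}
Let $G$ be $3r$-connected. Let $Q,H_1,H_2$ be $r$-connected sets with $H_1\cap H_2\subseteq Q$, $|Q|\ge2r$, $|H_i|\ge3r$ and $|H_i\sm Q|\ge2r$. Then some $r$-connected set $Q'\supsetneq Q$ satisfies $Q'\cap H_i=Q\cap H_i$ for $i=1$ or $i=2$.
\end{lemma}
\begin{proof}
Suppose not. Enlarge $H_1,H_2$ to $r$-connected sets $H_1',H_2'$ by adding two disjoint subsets of $V\sm(Q\cup H_1\cup H_2)$, so that $L=V\sm(Q\cup H_1'\cup H_2')$ is minimal.

Suppose that $L\ne\emptyset$. Then $Q\cup L$ is not $r$-connected, so some nonempty $C_0\subseteq L$ has fewer than $r$ neighbours in $Q\cup L$. For $i=1,2$ in turn, $H_i'\cup C_{i-1}$ is not $r$-connected, so some nonempty $C_i\subseteq C_{i-1}$ has fewer than $r$ neighbours in $H_i'\cup C_{i-1}$. Thus $|N(C_2)|<3r\le|H_1|$, and $N(C_2)$ is a cut, a contradiction.

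Hence $L=\emptyset$. Neither set $Q\cup H_i'$ is $r$-connected. So there are sets $X_i$ with $|X_i|<r$ such that $Q\sm X_i$ and $H_i'\sm X_i$ are disjoint and have no edge between them. Then $X_1\cup X_2$ is a cut of size less than $2r$, a contradiction.
\end{proof}

Call a set $H$ \textbf{$(\beta,r)$-dense} if $|H|\ge2r$ and $e(H)>\beta(|H|-r)$. The following argument is essentially Mader's \cite{Ma}.

\begin{lemma}\label{lem:dense}
If $\beta\ge3r/2$, then every inclusion-minimal $(\beta,r)$-dense set $H$ with $|H|\ge3r$ is $r$-connected.
\end{lemma}
\begin{proof}
Otherwise $H$ has a partition $A\cup X\cup B$ with $|X|=r$, $|A|\ge|B|\ge1$ and $e(A,B)=0$. As $|A|\ge r$, minimality gives $e(A\cup X)\le\beta|A|$. Also $e(B)+e(B,X)\le\beta|B|$: this follows from minimality if $|B|\ge r$, and from $|B|/2+r\le\beta$ otherwise. So $H$ is not $(\beta,r)$-dense, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trade}
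Fix $\eps>0$ and let $m$ be a sufficiently large integer. Suppose that $m\le\beta\le3m$ and $\delta(G)\ge2\beta+\eps m$. Let $U\ne\emptyset$, and let $C_1,\dots,C_\nu$ be disjoint nonempty subsets of $V\sm U$ with $\nu\ge m^3|U|$ and $|C_i|\le m|U|$. Suppose that, for each $i$, at most $\beta|C_i|$ edges of $G-U$ meet $C_i$. Then some $H'\subseteq U\cup\bigcup C_i$ satisfies $e(H')>\beta|H'|$ and $\vol(H')<\vol(U)$.
\end{lemma}
\begin{proof}
Counting degrees gives
\[
e(C_i)+e(C_i,U)\ge(\beta+\eps m)|C_i|,\qquad\vol(C_i)\le2\beta|C_i|+e(C_i,U).
\]
In particular $e(C_i,U)>0$, so $\vol(U)\ge\nu$. Order the $C_i$ by increasing $e(C_i,U)$, and let $C$ be the union of the shortest initial segment with $|C|\ge m|U|$. This segment has at most $m|U|$ members, and $|C|\le2m|U|$. Hence
\[
\vol(C)\le12m^2|U|+m^{-2}\vol(U)\le\tfrac{13}m\vol(U).
\]
Order $U$ by increasing $d_C(v)/d_G(v)$, and let $U'$ be the shortest initial segment with $\vol(U')>\vol(C)$. Treating its last vertex separately, we get $e(C,U')\le\frac{13}me(C,U)+|C|$. The set $H'=C\cup(U\sm U')$ has smaller volume than $U$, and
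\[
e(H')\ge(1-\tfrac{13}m)(\beta+\eps m)|C|-|C|>\beta(1+\tfrac1m)|C|\ge\beta|H'|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We begin with an outline. It suffices to find an $\ell$-connected set $S$, with $|V\sm S|>\ell$, such that every cut has at least $\ell$ vertices outside $S$. As in \cite{KO}, we take a largest highly connected set $Q$ which leaves room for a dense set $H$, but we allow $H$ to overlap $Q$ slightly. Then we set aside a random third $T_0$ of the vertices. We show that every cut with too few vertices in $T_0$ leaves a component inside a set $Z$, where each vertex is very unlikely to belong to $Z$. These cuts are repaired at the cost of a negligible proportion of the edges of $G[H]$. Theorem \ref{thm:BK} finds $S$ in what remains of $H$.

Fix $0<\eps<1/100$ and let $\ell$ be large. Let $m$ be the least multiple of $4$ with $(1-\eps)m\ge\ell$, and put
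\[
r=\tfrac32m,\qquad\beta=(\tfrac{19}8+\eps)m,\qquad k=\lceil2\beta+2\eps m\rceil,\qquad\eta=m^{-1/3}.
\]
Suppose that $G$ is $k$-connected and has no $\ell$-good partition. As $\eps$ is arbitrary, it suffices to reach a contradiction. All asymptotic estimates are for $\ell\to\infty$; they may depend on $\eps$ but are uniform in $G$. In this section, \textbf{dense} means $(\beta,r)$-dense. By Lemma \ref{lem:easy}(ii),
\begin{equation}\label{eq:small}
\text{every $\ell$-connected set has more than $(15/4+5\eps)m$ vertices.}
\end{equation}

\begin{claim}\label{cl:dense}\leavevmode
\begin{enumerate}
\item Every dense set has more than $5m$ vertices. Hence inclusion-minimal dense sets are $r$-connected.
\item Let $0\le\alpha\le\eps$, and let $A\ne\emptyset$ and $X$ be disjoint. If $|X|\le r+\alpha|A|$ and $e(A)+e(A,X)>(1+\alpha)\beta|A|$, then $A\cup X$ is dense.
\end{enumerate}
\end{claim}
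\begin{proof}
(i) Let $H$ be dense with $x=|H|\le5m$. Since $x\ge3m$, we have $e(H)>\frac{19}{12}m(x-m)$. So $x>15m/4$ by Theorem \ref{thm:BK} and \eqref{eq:small}. The function $(x-r)/x^2$ decreases for $x\ge3m$. Therefore a random subset of $H$ of size $15m/4$ spans, on average, at least
\[
(1-o(1))\cdot\tfrac9{16}\cdot\tfrac{19}8\cdot\tfrac72m^2>\tfrac{19}{12}\cdot\tfrac{11}4m^2
\]
edges. Now Theorem \ref{thm:BK} contradicts \eqref{eq:small}. The second assertion follows from Lemma \ref{lem:dense}.

(ii) The edge condition is immediate. Also $|A|/2+|X|>\beta$, so $|A|+|X|>13m/4-\alpha|A|$, which implies $|A|+|X|\ge3m$.
\end{proof}

The set $V$ is dense. Choose $Q$ of maximum size such that $Q$ is empty or $r$-connected, and some dense set has at most $r/2$ vertices in $Q$. Call such dense sets \textbf{admissible}. Put $R=V\sm Q$ and $n=|R|$, so that $n>4m$.

\begin{claim}\label{cl:root}\leavevmode
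\begin{enumerate}
\item Any two admissible sets share a vertex of $R$.
\item If $H$ is admissible and $B\subseteq R\sm H$, then $e(B)+\frac12e(B,Q)\le\beta|B|$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Suppose that two admissible sets share no vertex of $R$. We may take them minimal, and hence $r$-connected. If $Q=\emptyset$, either of them contradicts the choice of $Q$. Otherwise Lemma \ref{lem:merge} does so; its size conditions follow from \eqref{eq:small} and Claim \ref{cl:dense}(i).

(ii) Let $B$ be a minimal counterexample. By the choice of $Q$, the set $Q\cup B$ is not $r$-connected. So there is a nonempty $C\subseteq B$ for which $X=N(C)\cap(Q\cup B)$ has size less than $r$. (If $Q=\emptyset$, use $|B|>2\beta$.) Comparing $B$ with $B\sm C$ gives
\[
e(C)+e(C,X\cap B)+\tfrac12e(C,X\cap Q)>\beta|C|.
\]
Add to $C\cup(X\cap B)$ the $\lceil|X\cap Q|/2\rceil$ vertices of $X\cap Q$ with most neighbours in $C$. By Claim \ref{cl:dense}(ii) the resulting set is admissible, contrary to (i).
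\end{proof}

An \textbf{$\alpha$-pocket} is a pair $(A,Y)$ of disjoint sets with $\emptyset\ne A\subseteq R$ and
\[
|Y\cap Q|\le r,\qquad|Y|\le3m+\alpha|A|,\qquad e(A,V\sm(A\cup Y))\le\alpha m|A|.
\]
An $\eta$-pocket is simply called a \textbf{pocket}, and an $(\eps/4)$-pocket is a \textbf{weak pocket}.

\begin{claim}\label{cl:pocket}
Let $(A,Y)$ be a weak pocket. Let $B,Y'$ be disjoint sets with $B\subseteq R\sm(A\cup Y)$ and $Y'\cap A=\emptyset$.
\begin{enumerate}
\item The pair $(B,Y')$ is not a weak pocket.
\item If $Y'\subseteq R$, then $\eps m|B|\le3m|Y'|+e(B,R\sm(B\cup Y'))$.
\item If $(A,Y)$ is a pocket, then $|A|\ge(7/2-o(1))m$ and $|R\sm A|=O(m+\eta|A|)$.
\end{enumerate}
\end{claim}
\begin{proof}
Call $X\subseteq Y$ a \emph{half of $Y$ for $A$} if
\[
|X|\le|Y|/2,\qquad|X\cap Q|\le|Y\cap Q|/2,\qquad e(A,X)\ge\tfrac12e(A,Y)-2|A|.
\]
There are disjoint halves $X$ of $Y$ for $A$ and $X'$ of $Y'$ for $B$. To find them, take each cell $E\subseteq Y\cup Y'$ of the Venn diagram of $Y,Y',Q$. Order it by decreasing $d_A$ and pair consecutive vertices, leaving the last one out if $|E|$ is odd. From each pair give the vertex with larger $d_B$ to $B$, and the other to $A$. The share of $A$ sends at least $\frac12(e(A,E)-|A|)$ edges to $A$, and likewise for $B$. Let $X$ consist of the shares of $A$ in the four cells of $Y$, and define $X'$ similarly.

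We have $|X|\le r+\eps|A|/8$ and
\[
e(A)+e(A,X)\ge\tfrac12(k-\eps m/4)|A|-2|A|>(1+\eps/8)\beta|A|.
\]
So $A\cup X$ is admissible by Claim \ref{cl:dense}(ii). If $(B,Y')$ were a weak pocket, then $B\cup X'$ would be an admissible set disjoint from $A\cup X$. This proves (i).

For (ii), put $e^*=e(B,R\sm(B\cup Y'))$. Claim \ref{cl:root}(ii), applied to $B\cup X'$, gives
\[
\tfrac12(k|B|-e^*)-2|B|\le\beta(|B|+|Y'|/2),
\]
and (ii) follows. The first part of (iii) follows from $|A|+|Y|/2>5m$. The second follows from (ii) with $B=R\sm(A\cup Y)$ and $Y'=Y\cap R$.
\end{proof}

From now on, $H$ is an admissible set of minimum volume, and $W=H\cap Q$. By Claim \ref{cl:dense}(i), $H$ is $r$-connected.

\begin{claim}\label{cl:hit}
For every nonempty $U\subseteq H\cap R$, there is a set $\Theta$ of size at most $m^5|U|$ which meets every nonempty $C\subseteq R$ with $|N(C)\sm U|<r$.
\end{claim}
\begin{proof}
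Consider the inclusion-minimal nonempty sets $C\subseteq R\sm U$ with $|N(C)\sm U|<r$. They are connected. Let $C_1,\dots,C_\nu$ be a maximal disjoint family of them, and put $X_i=N(C_i)\sm U$. Any other minimal set meets some $C_i$ without lying inside it, and so meets $X_i$. Hence we may let $\Theta$ consist of $U$, all the $X_i$, and one vertex from each $C_i$. It remains to show that $\nu<2m^3|U|$. Suppose otherwise.

If $|C_i|>m|U|$, then $(C_i,N(C_i))$ is a pocket, and $n=O(|C_i|)$ by Claim \ref{cl:pocket}(iii). So there are $O(1)$ such indices.

Call $i$ \emph{heavy} if $e(C_i)+e(C_i,X_i)>\beta|C_i|$. Then $C_i\cup X_i$ is dense. Its complement has at least $|Q|+\nu-r$ vertices, so it is not $r$-connected, by the choice of $Q$. Thus $G-C_i$ has a cut $X_i^+\supseteq X_i$ of size less than $2r$. Since $G-X_i^+$ is connected, there are $u_i,v_i\in N(C_i)\cap U$ in different components of $G-C_i-X_i^+$.

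Form a multigraph on $U$ with an edge $u_iv_i$ for each heavy $i$. Routing each edge through its set $C_i$ gives a subdivision of this multigraph in $G$. Hence, after any edge is deleted, its ends are joined by fewer than $2r$ internally disjoint paths. So all multiplicities are at most $2r$, and the underlying simple graph has no $(2r+1)$-connected subgraph. By Theorem \ref{thm:BK}, there are $O(m^2|U|)$ heavy indices.

At least $m^3|U|$ indices remain. Lemma \ref{lem:trade} gives a dense subset of $R$ of volume less than $\vol(U)\le\vol(H)$, a contradiction.
\end{proof}

Next we define a family of disjoint connected subsets of $V\sm W$, called \textbf{anchors}. Each has at most $\log^3m$ vertices in $R$, and each meets $Q$ if $Q\ne\emptyset$. Note that $G-W$ is $4m$-connected. If $Q\ne\emptyset$, then $|Q\sm W|>(3+5\eps)m$ by \eqref{eq:small}.

\emph{Case 1: there is no pocket.} We use no anchors. Here $Q\ne\emptyset$, since otherwise $(V,\emptyset)$ is a pocket.

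\emph{Case 2: there is a pocket and $n\le m\log^2m$.} Fix a pocket $(A_0,Y_0)$ with $|A_0|$ minimum. We take $3m$ anchors which meet $A_0$. If $Q=\emptyset$, they are single vertices. Otherwise Claim \ref{cl:pocket}(iii) and Menger's theorem give at least $(3+\eps)m$ disjoint paths from $Q\sm W$ to $A_0$ in $G-W$. Only $o(m)$ of them have more than $\log^3m$ vertices in $R$, and we keep $3m$ of the others.

\emph{Case 3: there is a pocket and $n>m\log^2m$.} We take $3m$ anchors with exactly $s=\lceil\log m\rceil$ vertices in $R$ each. To find them, give weight $M=|V|$ to the vertices of $R$ and weight $1$ to those of $Q\sm W$. Apply Theorem \ref{thm:GL} to $G-W$ with $q=3m+2$ and $n_1=\dots=n_{q-1}=sM$, choosing the $v_i$ in $Q\sm W$ if $Q\ne\emptyset$. Each of the first $q-1$ parts has at most $s$ vertices in $R$. Together they have weight more than $(q-1)sM-M$, and hence more than $(q-1)s-2$ vertices in $R$. So all but at most one have exactly $s$.

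Partition $R\cup W$ into \textbf{blocks}: the intersections of the anchors with $R$, and singletons. Let $T_0$ consist of $Q\sm W$ and of a random set of blocks, each chosen independently with probability $1/3$. By Lemma \ref{lem:Ho}, every fixed $E\subseteq V$ satisfies
\begin{equation}\label{eq:conc}
\Prob\bigl(|E\cap T_0|<(1-\eps)|E|/3\bigr)\le\exp(-|E|/\log^4m).
\end{equation}
The next claim uses the fingerprint method of Kleitman and Winston \cite{KW}.

\begin{claim}\label{cl:explore}
Fix $\Gamma\in\{G,G[R]\}$ and a nonempty $D\subseteq R$. With probability at least $1-\exp(-m^{0.9})$, the following holds. Whenever $D\subseteq C\subseteq R$ and $|N_\Gamma(C)\cap T_0|<\ell$, there are disjoint sets $A,Y$ such that
\begin{enumerate}
\item $D\subseteq A\subseteq R$, $Y\subseteq N_\Gamma(C)$ and $N_\Gamma[D]\subseteq A\cup Y\subseteq N_\Gamma[C]$;
\item each vertex of $A$ has at most $\eta m$ neighbours in $\Gamma$ outside $A\cup Y$;
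\item $|Y|\le3m+\eta|A|$;
\item $|A|\le\max\{3m,4|A\cap T_0|\}$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix an order on $R$. For any $C$ with $D\subseteq C\subseteq R$, run the following procedure in $\Gamma$, starting with $K=N_\Gamma[D]$ and $Y=\emptyset$. While some vertex of $(K\cap R)\sm Y$ has more than $\eta m$ neighbours outside $K$, take the first such vertex. If it lies in $C$, \emph{accept} it and add its neighbours to $K$. Otherwise \emph{reject} it and add it to $Y$. At the end, add $K\cap Q$ to $Y$ and put $A=K\sm Y$.

Properties (i) and (ii) always hold. The output is determined by the sequence of acceptances and rejections, and there are at most $|K|/(\eta m)$ acceptances. The family of possible outputs does not depend on $T_0$.

Define the \emph{test set} of an output to be $Y$ if (iii) fails, and $A$ if (iii) holds and $|A|>3m$. If the test set has size $z$, then $z>3m$, $|Y|\le2z$ and $|K|\le2z/\eta$. So the sequence has at most $2\eta z$ acceptances and length at most $3z$. Padding it with rejections, we see that the number of test sets of size $z$ is at most
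\[
\sum_{a\le2\eta z}\binom{3z}a\le\exp(zm^{-1/4}).
\]
By \eqref{eq:conc}, all test sets $E$ satisfy $|E\cap T_0|\ge(1-\eps)|E|/3$, except with probability at most
\[
\sum_{z>3m}\exp(zm^{-1/4}-z/\log^4m)\le\exp(-m^{0.9}).
\]
Suppose that they all do. A failure of (iii) would give $|N_\Gamma(C)\cap T_0|\ge(1-\eps)m\ge\ell$. So (iii) holds for the sets $C$ in the statement, and then so does (iv).
\end{proof}

Let $Z$ be the set of $v\in R$ for which the conclusion of Claim \ref{cl:explore} fails with $\Gamma=G$ and $D=\{v\}$. Thus $\Prob(v\in Z)\le\exp(-m^{0.9})$ for every $v$.

\begin{claim}\label{cl:cuts}
With probability $1-o(1)$, we have $|Q\sm T_0|\le r-\ell$, and for every cut $\Sigma$ with $|\Sigma\cap T_0|<\ell$, some component of $G-\Sigma$ lies inside $Z$.
\end{claim}
\begin{proof}
Since $\Ex|Q\sm T_0|\le m/2\le r-\ell-\eps m$, the first assertion follows from Lemma \ref{lem:Ho}. Likewise, in Cases 2 and 3 we may assume that at least $(1-\eps/2)m$ anchors lie inside $T_0$. In Case 3, a union bound lets us assume that the conclusion of Claim \ref{cl:explore} holds for $\Gamma=G[R]$ and every nonempty $D\subseteq R$ consisting of at most $\sqrt m+1$ vertices of anchors.

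Suppose that $\Sigma$ is a cut with $|\Sigma\cap T_0|<\ell$, and that no component of $G-\Sigma$ lies inside $Z$. Then $|\Sigma\cap Q|<r$. If $Q\ne\emptyset$, then $Q\sm\Sigma$ lies in one component, together with all anchors avoiding $\Sigma$; let $C$ be another component. If $Q=\emptyset$, let $C$ be a component containing at most half of the anchors avoiding $\Sigma$. Since $C\not\subseteq Z$, Claim \ref{cl:explore} gives a pocket $(A,Y)$ with $A\cup Y\subseteq C\cup\Sigma$. This rules out Case 1.

In the other cases at least $\eps m/2$ anchors avoid $\Sigma$, so at least $\eps m/4$ avoid $C\cup\Sigma$. Let $I$ be the set of vertices of $R$ in the latter anchors, and put $C^*=R\sm(C\cup\Sigma)$. Then $I\subseteq C^*\subseteq R\sm(A\cup Y)$.

\emph{Case 2.} We uncross the two pockets. Put
\begin{align*}
A_1&=A_0\sm(A\cup Y),&Y_1&=(Y_0\sm A)\cup(Y\cap A_0),\\
A_2&=A\sm(A_0\cup Y_0),&Y_2&=(Y\sm A_0)\cup(Y_0\cap A).
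\end{align*}
As $\eta n=o(m)$, we have $|Y_0|,|Y|\le3m+o(m)$ and $|Y_1|+|Y_2|=|Y_0|+|Y|\le6m+o(m)$. For $i=1,2$, we also have $|Y_i\cap Q|\le r$ and
\begin{equation}\label{eq:cross}
e(A_i,V\sm(A_i\cup Y_i))\le2\eta mn=o(m^2).
\end{equation}
Claim \ref{cl:pocket}(i), applied to $(A,Y)$ and to $(A_0,Y_0)$, shows that neither $(A_i,Y_i)$ is a weak pocket. So $|A_i|\ge\eps m/4$ implies $|Y_i|>3m+\eps^2m/16$. The anchors give $|A_1|\ge\eps m/4$. It follows that $|Y_2|<3m$, and hence $|A_2|<\eps m/4$. By \eqref{eq:cross}, some vertex of $A_1$ has only $o(m)$ neighbours outside $A_1\cup Y_1$, so $|A_1|+|Y_1|\ge k-o(m)$. Therefore
\[
|A_0|-|A|=|A_1|+|Y_1|-|Y_0|-|A_2|\ge k-3m-\eps m/4-o(m)>0,
\]
contrary to the choice of $A_0$.

\emph{Case 3.} Let $\Gamma=G[R]$. Start with a set $D$ consisting of one vertex of $I$. Repeatedly add a vertex of $I$ with more than $\eta m$ neighbours in $R\sm N_\Gamma[D]$, until there is none or $|D|\ge\sqrt m$. Since $N_\Gamma(C^*)\subseteq\Sigma$, Claim \ref{cl:explore} applies to $D$ and $C^*$, and gives sets $A',Y'$.

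If $|D|\ge\sqrt m$, put $B=A'$; here $|A'|+|Y'|\ge(\sqrt m-1)\eta m$. Otherwise put $B=A'\cup I$; here $|I|\ge\eps ms/4$. In both cases $B\cap Y'=\emptyset$ and
\begin{equation}\label{eq:B}
|B|=\Omega(m\log m),\qquad|Y'|\le3m+\eta|B|,\qquad e(B,R\sm(B\cup Y'))\le\eta m|B|.
\end{equation}
By Claim \ref{cl:pocket}(iii), $|C^*|\le|R\sm A|=o(n)$. As $A'\cap T_0\subseteq C^*\cup(\Sigma\cap T_0)$, Claim \ref{cl:explore}(iv) gives $|A'|=o(n)$. Thus $B$, $Y'$ and $Y$ all have size $o(n)$. So
\[
\bigl(A\sm(B\cup Y'),\ (Y\sm B)\cup Y'\bigr)
\]
is a weak pocket: its first set has size $(1-o(1))n$ and sends at most $2\eta mn$ edges outside the two sets. Apply Claim \ref{cl:pocket}(ii) to this weak pocket and to $B,Y'$. It gives $\eps m|B|\le9m^2+4\eta m|B|$, so $|B|=O(m)$, contrary to \eqref{eq:B}.
\end{proof}

\begin{claim}\label{cl:repair}
With probability $1-o(1)$, there is a set $F\subseteq R$, meeting at most $e(H)/m$ edges of $G[H]$, such that every nonempty $C\subseteq Z$ has at least $r$ neighbours outside $(H\cap R)\sm F$.
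\end{claim}
\begin{proof}
Put $U_j=\{v\in H\cap R:d_H(v)\ge2^j\}$, so that $U_0=H\cap R$. Let $J$ be least with $U_J=\emptyset$. For $j<J$, let $\Theta_j$ be given by Claim \ref{cl:hit} for $U_j$. These sets do not depend on $T_0$. Put
\[
\xi=\sum_{v\in Z\cap H}d_H(v)+\sum_{j<J}r2^{j+1}|Z\cap\Theta_j|.
\]
Since $\sum_j2^{j+1}|U_j|\le8e(H)$, we have $\Ex\xi\le\exp(-m^{0.9})(2+8rm^5)e(H)$. By Markov's inequality we may assume that $\xi\le e(H)/m$ and $|Z|\le n/2$.

We construct sets $Z=F_J\subseteq F_{J-1}\subseteq\dots\subseteq F_0$ such that every nonempty $C\subseteq Z$ has at least $r$ neighbours outside $U_j\sm F_j$. For $j=J$ this holds because $G$ is $k$-connected and $|V\sm Z|\ge r$.

Suppose that $F_{j+1}$ is given, and let $z\in Z\cap\Theta_j$. By Menger's theorem, $G-(U_{j+1}\sm F_{j+1})$ contains $r$ paths from $z$ to $V\sm Z$ which share only $z$. Stop each at its first vertex outside $Z$. Obtain $F_j$ from $F_{j+1}$ by adding, for every such $z$, those ends which lie in $U_j$. Now all these paths avoid $U_j\sm F_j$. A nonempty $C\subseteq Z$ either has $r$ neighbours outside $U_j$, or contains some $z\in\Theta_j$. In the latter case it has a neighbour on each of the $r$ paths from $z$. So $F_j$ is as required.

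Every vertex $v\in F_j\sm F_{j+1}$ has $d_H(v)<2^{j+1}$. Hence $F=F_0$ meets at most $\xi$ edges of $G[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With probability $1-o(1)$, the conclusions of Claims \ref{cl:cuts} and \ref{cl:repair} hold and, by Lemma \ref{lem:Ho}, $|H\sm T_0|\le(2/3+o(1))|H|$. Each edge of $G[H]$ avoids $T_0$ with probability at least $4/9$. So some outcome has all these properties and satisfies $e(H\sm T_0)\ge(4/9-o(1))e(H)$. Put $S_1=H\sm(T_0\cup F)$. Since $|H|>5m$,
\[
e(S_1)\ge\bigl(\tfrac23-o(1)\bigr)\beta\bigl(\tfrac23|H|-m\bigr)>\tfrac{19}{12}m(|S_1|-m).
\]
The middle expression exceeds $3.6m^2$, so $|S_1|\ge5m/2$. By Theorem \ref{thm:BK}, $S_1$ contains an $\ell$-connected set $S$. Put $T=V\sm S$; then $|T|\ge|H|/4>\ell$.

Every cut $\Sigma$ has at least $\ell$ vertices in $T$. This is clear if $|\Sigma\cap T_0|\ge\ell$. Otherwise, by Claims \ref{cl:cuts} and \ref{cl:repair}, $\Sigma$ has $r$ vertices outside $(H\cap R)\sm F$. At most $r-\ell$ of them lie in $Q\sm T_0$, and the rest lie in $T$.

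If $X\subseteq T$ disconnects $G[T]$, then $S\cup X$ is a cut, so $|X|\ge\ell$. Thus $T$ is $\ell$-connected. For $v\in S$, the set $N(v)$ is a cut or contains $T$, so $d_T(v)\ge\ell$. Hence $S\cup T$ is an $\ell$-good partition, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}
We follow the idea of \cite{ZYG} of adding random vertices to $T$ along a degeneracy ordering. Lemma \ref{lem:merge} supplies a better ordering, and an alteration replaces the resampling.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $G$ be $11\ell$-connected. For $\ell=1$, let $S$ consist of the ends of an edge. For $\ell=2$, use Thomassen's theorem \cite{T81} that every $5$-connected graph has an induced cycle whose deletion leaves a $2$-connected graph. Now let $\ell\ge3$ and suppose that there is no $\ell$-good partition.

Here dense means $(5\ell/2,\ell)$-dense. A dense set $H$ satisfies $|H|^2>5\ell(|H|-\ell)$, so $|H|>3\ell$. Theorem \ref{thm:BK} and Lemma \ref{lem:easy}(ii) then give $|H|>10\ell$. Choose a largest set $Q$ which is empty or $\ell$-connected and for which $R=V\sm Q$ contains a dense set $H$. As in Claim \ref{cl:root}(i), Lemmas \ref{lem:merge} and \ref{lem:dense} show that $R$ does not contain two disjoint dense sets.

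Every set inducing minimum degree at least $5\ell$ is dense. So $\delta(G[R])\le10\ell$ by Theorem \ref{thm:St}, and some $v_1\in R$ has $d_Q(v_1)\ge\ell$. By the choice of $Q$, the set $R\sm\{v_1\}$ contains no dense set. It therefore has an ordering $v_2,\dots,v_n$ in which each vertex has at most $5\ell-1$ later neighbours. For $i\ge2$, choose a set $P_i$ of $6\ell$ neighbours of $v_i$ in $Q\cup\{v_2,\dots,v_{i-1}\}$.

Let $T_0$ contain each vertex of $G$ independently with probability $1/3$. Put $\xi_i=\max\{0,\ell-|P_i\cap T_0|\}$. For each $i\ge2$ choose a uniformly random $\xi_i$-subset of $P_i\sm T_0$, and let $F$ be the union of these subsets. Since $x\le3^{x-1}$ for all integers $x$,
\[
\Ex\xi_i\le3^{\ell-1}(7/9)^{6\ell}\le\tfrac13(2/3)^\ell.
\]
Each vertex of $R$ lies in at most $5\ell-1$ sets $P_i$. By symmetry within each $P_i$, it belongs to $F$ with probability at most $\theta=\frac{5\ell-1}{18\ell}(2/3)^\ell$. For $\ell\ge3$ we have $5\ell\theta\le1.16$. Put $S_0=H\sm T_0$ and $S_1=S_0\sm F$. Then
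\begin{equation}\label{eq:all}
\Ex e(S_1)\ge(\tfrac49-2\theta)e(H)\ge(\tfrac{10}9\ell-1.16)(|H|-\ell).
\end{equation}

Suppose that $S_1$ never contains an $\ell$-connected set. Add isolated vertices to $G[S_1]$ until it has $N=\max\{|S_0|,3\ell\}$ vertices. Using $x\le3^x$, we get
\[
\Ex N\le\tfrac23|H|+3^{3\ell}(5/9)^{10\ell}\le\tfrac23|H|+0.001.
\]
Theorem \ref{thm:BK} with $m=\ell-1$ now gives
\[
\Ex e(S_1)\le\tfrac{19}{12}(\ell-1)(\tfrac23|H|-\ell+1.001)\le1.06(\ell-1)(|H|-\ell),
\]
which contradicts \eqref{eq:all}.

So in some outcome $S_1$ contains an $\ell$-connected set $S$. Each $v_i$ has at least $\ell$ neighbours in $Q\cup(\{v_1,\dots,v_{i-1}\}\sm S)$. Adding the vertices of $R\sm S$ to $Q$ in order, we see from Lemma \ref{lem:easy}(i) that $V\sm S$ is $\ell$-connected. Thus $S\cup(V\sm S)$ is an $\ell$-good partition, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:degree}}
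Our example is a cycle of layers in which a layer almost missed by $S$ forces $S$ to almost miss the next one. To force a first such layer, we index parts of the cycle by all pairs of $d$-subsets of a fixed set. The use of all subsets goes back to an example in \cite{KO}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $0<\eps<1/10$ with $(3-\eps)/(1+2\eps)>c$, and an integer $t$ with $(1+\eps)^{t-1}\ge2/\eps$. Put $d=\lfloor\ell/(1+2\eps)\rfloor$.

Let $A,B$ be disjoint sets of size $O(d)$, and let $\rho=b/|B|\le1$. To \textbf{join $A$ to $B$ with degree $b$} is to insert a bipartite graph with the following property. For every subset $E$ of either side, all but at most $d^{0.4}$ vertices of the other side have $\rho|E|\pm d^{0.9}$ neighbours in $E$; if $E$ is the whole side, there are no exceptions. A random bipartite graph of density $\rho$ has this property with probability $1-o(1)$. Indeed, for each of the $2^{O(d)}$ sets $E$, the vertices are exceptional independently, each with probability $\exp(-\Omega(d^{0.8}))$.

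Take an independent set $X$ of size $\lceil3d/\eps\rceil$. A \emph{segment} consists of independent sets $L_0,\dots,L_t$, called \emph{layers}, where $|L_i|=\lceil4d(1+\eps)^i\rceil$ for $i<t$. For $1\le i<t$, join $L_i$ to $L_{i-1}$ with degree $3d/2$. We use the following disjoint segments.
\begin{itemize}
\item One \emph{special} segment has $|L_t|=|L_{t-1}|$. Join its $L_t$ to each of $L_{t-1}$ and $X$ with degree $3d/2$.
\item For each ordered pair $(Y,Y')$ of $d$-subsets of $X$, one segment has $|L_t|=\lceil3d(1+\eps)^{t-1}\rceil$. Join its $L_t$ to $L_{t-1}$ with degree $2d$, and add all edges between $L_t$ and $Y$. Add a set of $\lceil\sqrt d\rceil$ new vertices, called \emph{guards}. Join this set to $L_{t-1}$ with degree $2d$, and add all edges between it and $Y'$.
\end{itemize}
Arrange the segments cyclically, and join each $L_0$ with degree $3d/2$ to the last layer of the preceding segment. Finally, give $X$ and each layer its own further set of $\lceil\sqrt d\rceil$ guards, joined to it with degree $3d$. This defines $G$. Up to an error $o(d)$, a vertex of $L_i$ has between $3d/2$ and $3(1+\eps)d/2$ neighbours in the next layer if $i<t$, and at most $\eps d$ if $i=t$.

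We first check the connectivity. Call $X$ and the layers \emph{classes}, and delete at most $(3-\eps)d$ vertices. Every class retains at least $d$ vertices, and the joins between classes have densities bounded away from $0$. So some component $K$ contains $\Omega(d)$ vertices of a class. It then contains all but $d^{0.4}$ of the remaining vertices of each class joined to that one, and hence of every class. Every vertex of $G$ has at least $3d-o(d)$ neighbours in the union of at most two classes. So every remaining vertex has a neighbour in $K$, and $\kappa(G)>(3-\eps)d\ge c\ell$.

Suppose that a set $S$ as in the theorem exists. Every guard has at least $\ell\ge(1+2\eps)d$ neighbours outside $S$, and each set of guards has more than $d^{0.4}$ members. Hence $S$ contains at most two thirds of each class. Call a layer \emph{thin} if it has at most $\sqrt d$ vertices in $S$. Below, ``almost every'' allows $O(d^{0.4})$ exceptions. A layer is thin if almost every vertex $v$ in it has $d_S(v)<\ell$. Note that a vertex of a layer is adjacent to only $O(\sqrt d)$ guards.

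\emph{Some layer is thin.} If $|S\cap X|<d$, then almost every $v$ in the last layer of the special segment has $d_S(v)\le d+\eps d/2+\eps d+o(d)<\ell$. Otherwise there is a segment with $Y'\subseteq S$ and $Y\cap S=\emptyset$. The guards adjacent to $Y'$ force $S$ to contain at most half of its layer $L_{t-1}$. So almost every $v$ in its last layer has $d_S(v)\le d+\eps d+o(d)<\ell$.

\emph{The layer after a thin layer is thin.} Let this layer be $L_i$. If $i<t$, almost every $v\in L_i$ has $d_S(v)\le\frac23\cdot\frac32(1+\eps)d+o(d)<\ell$. If $i=t$, almost every $v\in L_i$ has at most $d+o(d)$ neighbours in $S\cap X$, and so $d_S(v)\le d+\eps d+o(d)<\ell$.

Thus all layers are thin. Every vertex outside $X$, the guards of $X$ and the last layer of the special segment now has at most $d+o(d)$ neighbours in $S$, so it is not in $S$. Hence $|S\sm X|=O(\sqrt d)$. As $X$ is independent, it follows that $S\cap X=\emptyset$. So $|S|<\ell$, a contradiction.
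\end{proof}

For the upper bound we sample and then repair, as Ma and Wu \cite{MW} do. Lemma \ref{lem:trade} makes the cost of the repair negligible.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The lower bound is Theorem \ref{thm:lower}. Fix $0<\eps<1$, let $\ell$ be large, and suppose that $\delta(G)\ge(3+3\eps)\ell$. Put $\beta=(3/2+\eps)\ell$, and choose $H$ of minimum volume subject to $e(H)>\beta|H|$. Give each $v\in H$ weight $d_H(v)$, and all other vertices weight $0$. For $j\ge1$, let $U_j$ be the set of vertices of weight at least $j$. Lemma \ref{lem:trade}, with $m=\ell$ and singletons $C_i$, shows that at most $(\ell^3+1)|U_j|$ vertices have fewer than $\ell$ neighbours outside $U_j$.

For $v\in V$, let $P_v$ consist of $\ell$ lightest neighbours of $v$, and let $\lambda(v)$ be the largest weight in $P_v$. Then
\[
\sum_{v\in V}\lambda(v)=\sum_{j\ge1}|\{v:\lambda(v)\ge j\}|\le(\ell^3+1)\sum_{j\ge1}|U_j|=2(\ell^3+1)e(H).
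\]
Let $T_0$ contain each vertex independently with probability $1/3$, and let $F$ be the union of the sets $P_v$ with $d_{T_0}(v)<\ell$. Each $v$ has this property with probability $e^{-\Omega(\ell)}$, so the expected weight of $F$ is $o(e(H))$. For $S_1=H\sm(T_0\cup F)$ we obtain
\[
\Ex\bigl[e(S_1)-\ell|S_1|\bigr]\ge(\tfrac49-o(1))\beta|H|-\tfrac23\ell|H|>0.
\]
Fix an outcome with $e(S_1)>\ell|S_1|$, and a minimal $S\subseteq S_1$ with $e(S)>\ell|S|$. Then $\delta(G[S])>\ell$, and every vertex of $G$ has at least $\ell$ neighbours in $T_0\cup F\subseteq V\sm S$.
\end{proof}

\section{Remarks}
We have determined the asymptotic constant for minimum degree, but not for connectivity, where it lies between $3$ and $19/4$. Both asymptotic upper bounds set aside a random third of the vertices. Their ratio $19/12$ is the coefficient in Theorem \ref{thm:BK}, which we use to find a highly connected subgraph in what remains. The example in Section 5 uses only degree conditions, so a better lower bound may also be possible.

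\begin{problem}
Is $k(\ell)=(3+o(1))\ell$?
\end{problem}

The example depends on the requirement that the vertices of $S$ have many neighbours in $T$. It therefore does not contradict Thomassen's conjecture that $f(s,t)=s+t+1$.

\begin{thebibliography}{99}
\bibitem{BK} A. Bernshteyn and A. Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, \emph{Discrete Math.} 339 (2016), 682--688.
\bibitem{CCI} L. S. Chandran, Y. K. Cheung and D. Issac, Spanning tree congestion and computation of generalized Gy\H ori--Lov\'asz partition, arXiv:1802.07632.
\bibitem{Chen} J. Chen, R. D. Kleinberg, L. Lov\'asz, R. Rajaraman, R. Sundaram and A. Vetta, (Almost) tight bounds and existence theorems for single-commodity confluent flows, \emph{J. ACM} 54 (2007).
\bibitem{Ha} P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, \emph{Combinatorica} 3 (1983), 95--99.
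\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{Kr} M. Krone, Sufficient minimum degree conditions for the existence of highly connected or edge-connected subgraphs, arXiv:2508.07997.
\bibitem{KO} D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, \emph{J. Combin. Theory Ser. B} 88 (2003), 29--43.
\bibitem{LX} M. Liu and B. Xu, On connected partition with degree constraints, \emph{Discrete Math.} 345 (2022).
\bibitem{MW} J. Ma and H. Wu, Partitioning graphs with linear minimum degree, arXiv:2306.08217.
\bibitem{Ma} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
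\bibitem{St} M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.
\bibitem{T81} C. Thomassen, Nonseparating cycles in $k$-connected graphs, \emph{J. Graph Theory} 5 (1981), 351--354.
\bibitem{T83} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.
\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.
\end{thebibliography}
\end{document}
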